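\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Good}{\mathsf{Good}}
\allowdisplaybreaks

\title{The Asymptotic Capacity of Private Information Retrieval from Uncoded Storage Constrained Colluding Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

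\begin{abstract}
In private information retrieval (PIR), a user downloads one of $K$ messages from $N$ databases while hiding which message it wants. Attia, Kumar and Tandon found the optimal download cost when each database holds an uncoded fraction $\mu$ of the data and the databases do not collude. They left the colluding case open. We study that case, where any $T<N$ databases may pool their queries, for arbitrary uncoded placements and arbitrary, possibly non-linear, retrieval schemes.

We determine the optimal trade-off as $K\to\infty$ for all $N$, $T$ and $\mu$. For $\mu N\ge T+1$, the cost converges to the lower convex hull of the pairs $\left(\frac tN,\frac{t}{t-T}\right)$. For $T\ge2$ and $\mu<1$, its distance from this limit is $\Theta(1/K)$. For $\mu N<T+1$, the cost equals $K$ times the lower convex hull of the pairs $\left(\frac tN,\binom{T-1}{t-1}/\binom{N-1}{t-1}\right)$, up to an additive term of at most $N$. For every finite $K\ge2$, we also prove that the capacity of fully replicated databases is attained if and only if $\mu N\ge N-(T-1)(T/N)^{K-2}$. It follows that, for $T\ge2$, the direct extension of the non-colluding formula is false at every $\mu$ strictly between $1/N$ and $1$. The exact cost for finite $K$ below this storage threshold remains open in general.
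\end{abstract}

\section{Introduction}

Private information retrieval was introduced by Chor, Goldreich, Kushilevitz and Sudan \cite{CGKS}. A user sends queries to $N$ databases, recovers one of $K$ messages from their answers, and must not disclose the index of that message. For long messages, the figure of merit is the number of downloaded bits per desired bit. The inverse of its optimal value is called the capacity. Sun and Jafar determined the capacity for databases that store all the messages, first without collusion \cite{SJ} and then when any $T$ databases may collude \cite{SJT}. In the latter case the optimal cost is $\sum_{j=0}^{K-1}(T/N)^j$.

Attia, Kumar and Tandon \cite{AKT} asked what happens when each database can keep only a fraction $\mu$ of the data, in uncoded form. For $T=1$, they proved that the optimal cost is the lower convex hull of the pairs $\big(t/N,\sum_{j=0}^{K-1}t^{-j}\big)$, $t=1,\ldots,N$. Their scheme replicates each piece of the data on $t$ databases and retrieves the pieces separately. They listed collusion among their open problems. With the scheme of \cite{SJT} on each piece, the same strategy achieves the lower convex hull of the pairs
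\begin{equation}\label{eq:naive}
\left(\frac tN,\ \sum_{j=0}^{K-1}\min\left\{1,\frac Tt\right\}^j\right),\qquad t=1,\ldots,N.
\end{equation}
This hull is optimal for $T=1$ and for $\mu=1$, so it is the natural candidate in general.

Later work on storage constraints has mostly kept $T=1$. Databases of unequal sizes were treated in \cite{BAWU}, and shorter messages in \cite{WCJ,ZYTM}. Schemes and bounds for coded storage appear in \cite{BAU,Tian,GZT}. In particular, Tian \cite{Tian} studied how much storage a capacity-achieving scheme needs.

Collusion without full replication has been studied mainly for prescribed storage. For MDS coded databases, Freij-Hollanti et al.\ \cite{FGHK} gave a scheme and conjectured a capacity formula. Sun and Jafar \cite{SJM} disproved it with a two-message example; see \cite{STXZ} for more examples. Raviv, Tamo and Yaakobi \cite{RTY} and Jia and Jafar \cite{JJ} considered storage in which each whole message is replicated on a given set of databases. The closest converse to ours is that of \cite{JJ}: if many messages share a storage set of size $t$, then its databases must send about $t/(t-T)$ bits per desired bit. In the model of \cite{AKT}, however, the desired message is spread over many overlapping storage sets, and one downloaded symbol may serve several of them. The question is whether the costs of the different sets add up.

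\textbf{Summary of Contributions--} We prove that, as $K\to\infty$, the costs do add up for the sets of more than $T$ databases (Theorem~\ref{thm:general}). For smaller sets they do not, and we find the best possible saving to first order in $K$. Together, these results give the asymptotic trade-off over the whole range $1/N\le\mu\le1$, with explicit error terms (Theorem~\ref{thm:tradeoff}).

We then turn to finite $K$. For all $(N,K,T)$, we find the exact minimum storage at which the capacity of \cite{SJT} can be achieved (Theorem~\ref{thm:threshold}). Without collusion, this takes full replication. With collusion it does not, and so the candidate \eqref{eq:naive} is false at every intermediate storage value (Corollary~\ref{cor:false}). We also obtain the complete trade-off for some two-message systems (Corollary~\ref{cor:two}).

Our first converse uses a random order of the databases, as in \cite{AKT}. It conditions on the answers of the other databases, where \cite{AKT} conditions on their contents. Our schemes confine the interference from symbols with different storage sets to one low-dimensional code, an idea used in \cite{JJ}. Here the code is random and secret. The saving comes from limiting the partially replicated data to an amount from which $T$ databases cannot detect the code.

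\subsection{Notation}
We write $[1:n]=\{1,\ldots,n\}$ and $\cN=[1:N]$. A $T$-set is a subset of $\cN$ of size $T$. A set in a subscript denotes a tuple, as in $A_\cB=(A_n)_{n\in\cB}$, and braces around singletons are often omitted. We set $\binom nk=0$ for $k>n$. The relations $\gtrsim$, $\lesssim$ and $\approx$ stand for $\ge$, $\le$ and $=$ up to an additive $o(L)$, where the message size $L$ grows and $N,K,T$ are fixed.

\section{Storage Constrained PIR with Collusion: Problem Statement}

Let $K\ge2$ and $1\le T<N$. The messages $W_1,\ldots,W_K$ consist of $KL$ independent uniform bits, $L$ per message. Database DB$_n$ stores $Z_n$, of size at most $\mu KL$ bits, where $1/N\le\mu\le1$. We call $\tau=\mu N$ the \emph{total storage}.

The user has a discrete random key $F$, independent of the messages. To retrieve $W_k$, it sends DB$_n$ a query $Q_n^{[k]}$, which is a function of $(k,F)$. The answer $A_n^{[k]}$ is a fixed function of $(Q_n^{[k]},Z_n)$. We require
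\begin{align}
&\text{correctness:}&&H\big(W_k\mid A_\cN^{[k]},F\big)=o(L)\quad\text{for all }k,\label{eq:correct}\\
&\text{$T$-privacy:}&&\text{the law of }Q_\cB^{[k]}\text{ does not depend on $k$ if }|\cB|\le T.\label{eq:private}
\end{align}
Let $D_n=H(A_n^{[k]}\mid F)$, which does not depend on $k$ by \eqref{eq:private}, and let $D=\sum_nD_n$. This is a lower bound on the expected number of downloaded bits. For our own schemes, we count the actual answer lengths, which are fixed. The optimal download cost $D_K^*(\mu)$ is the infimum of $\lim D/L$ over sequences of schemes with $L\to\infty$ and uncoded storage, as defined in Section~\ref{sec:uncoded}. By a diagonal argument, some sequence attains it.

Call a pair $(\tau,\delta)$ \emph{attainable} if some such sequence stores at most $\tau KL$ bits in total, distributed in any way over at most $N$ databases, and has $\lim D/L\le\delta$. The next claim combines memory sharing \cite{AKT} with the cyclic permutation lemma of \cite{GZT}.

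\begin{claim}\label{claim:share}
The attainable pairs form a convex set. If $(\tau,\delta)$ is attainable, then $D_K^*(\tau/N)\le\delta$.
\end{claim}
\begin{proof}
Split the messages into parts, and run a scheme on each part with an independent key. Correctness and privacy are preserved, while storage and download add. This gives convexity, where proportions are rounded in favor of the scheme with less storage. Using the $N$ cyclic shifts of one scheme on $N$ equal parts makes all databases store the same amount.
\end{proof}

\subsection{Uncoded Storage Assumption}\label{sec:uncoded}
As in \cite{AKT}, each message bit has a public nonempty \emph{storage set} $\cS\subseteq\cN$, and $Z_n$ consists of the bits whose storage set contains $n$. Different messages may be placed differently. Let $x_t$ be the fraction of all $KL$ bits whose storage set has size $t$. The message size and storage constraints give
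\begin{equation}\label{eq:profile}
\sum_{t=1}^Nx_t=1,\qquad\sum_{t=1}^Ntx_t\le\tau.
\end{equation}

\section{Main Results and Discussions}

For $t\in[1:N]$, define
\[
c_t=\frac{\binom{T-1}{t-1}}{\binom{N-1}{t-1}}=\frac{\binom{N-t}{N-T}}{\binom{N-1}{N-T}}.
\]
Thus $c_1=1$, and $c_t=0$ for $t>T$. We begin with two lower bounds that hold for every placement.

\begin{theorem}\label{thm:general}
Every $T$-private scheme with uncoded storage satisfies
\begin{align}
D&\gtrsim KL\sum_{t=1}^Tc_tx_t,\label{eq:low}\\
\left(1+\frac{N^{T+1}}K\right)D&\gtrsim L+L\sum_{t=T+1}^N\frac{T}{t-T}\,x_t.\label{eq:high}
\end{align}
\end{theorem}

Let $\sigma$ be the piecewise linear function on $[1,N]$ through the points $(t,c_t)$. Let $\Delta$ be the piecewise linear function on $[T+1,N]$ through the points $\big(t,\frac t{t-T}\big)$. Both are convex and nonincreasing; for $\sigma$, apply Pascal's rule to the second expression for $c_t$. Our second result shows that these two functions describe the optimal trade-off.

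\begin{theorem}\label{thm:tradeoff}
Let $K\ge2$, $1\le T<N$ and $\tau=\mu N$.
\begin{enumerate}
\item[(a)] If $1\le\tau\le T+1$, then
\[
K\sigma(\tau)\le D_K^*(\mu)\le K\sigma(\tau)+N.
\]
\item[(b)] If $T+1\le\tau\le N$, then
\[
\frac{\Delta(\tau)}{1+2N^{T+1}/K}\le D_K^*(\mu)\le\Delta(\tau).
\]
\item[(c)] If $T\ge2$ and $T+1\le\tau\le N-\frac1{NK}$, then $D_K^*(\mu)\le\Delta(\tau)-\frac1{N^3K}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The asymptotic capacity is therefore $1/\Delta(\tau)$ for $\tau\ge T+1$, and it equals $1-T/t$ at $\mu=t/N$. For $\tau<T+1$, the capacity is asymptotic to $1/(K\sigma(\tau))$. In this range the gain over \eqref{eq:naive} can be large. For $T=\tau=2$, the hull of \eqref{eq:naive} is $K/2+O(1)$, and the optimum is $K/(N-1)+O(1)$.
\end{remark}

\begin{remark}
For $T=1$ and $\tau\ge2$, and also for $\mu=1$, the cost converges exponentially fast in $K$ \cite{AKT,SJT}. In all other cases with a finite limit, parts (b) and (c) show that $\Delta(\tau)-D_K^*(\mu)=\Theta(1/K)$. So the error term in \eqref{eq:high} has the correct order in $K$.
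\end{remark}

The third result is exact for every number of messages.

\begin{theorem}\label{thm:threshold}
For all $K\ge2$ and $1\le T<N$,
\[
D_K^*(\mu)=\sum_{j=0}^{K-1}\left(\frac TN\right)^j
\qquad\text{if and only if}\qquad
\mu N\ge N-(T-1)\left(\frac TN\right)^{K-2}.
\]
\end{theorem}

The smallest case shows how storage can be saved at no cost in download.

\begin{example}
Let $(N,K,T)=(3,2,2)$ and $\mu=2/3$. Write $W_i=(w_{i,1},w_{i,2},w_{i,3})\in\F_3^3$. For $i=1,2$, DB$_n$ stores $w_{i,n}$ and $w_{i,n+1}$, with indices modulo $3$.

For each message, the user independently draws three signs $\alpha_{i,1},\alpha_{i,2},\alpha_{i,3}\in\{\pm1\}$. They are uniform subject to having product $-1$ if $W_i$ is desired, and product $+1$ otherwise. DB$_n$ receives $\alpha_{1,n},\alpha_{2,n}$ and computes $y_{i,n}=w_{i,n}-\alpha_{i,n}w_{i,n+1}$. Any two databases see four independent uniform signs, so the scheme is $2$-private.

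DB$_1$ and DB$_2$ return both of their values, and DB$_3$ returns $y_{1,3}+y_{2,3}$. Note that
\[
y_{i,1}+\alpha_{i,1}y_{i,2}+\alpha_{i,1}\alpha_{i,2}y_{i,3}=(1-\alpha_{i,1}\alpha_{i,2}\alpha_{i,3})\,w_{i,1}.
\]
For the undesired message, the right side is zero, so the user can compute and cancel $y_{i,3}$. For the desired message, the identity gives $w_{i,1}$, and the other two symbols follow. The cost is $5/3$, the same as with full replication, while the hull of \eqref{eq:naive} gives $11/6$. Random coefficients around a cycle also govern privacy in \cite{RTY}, and the download pattern is of the kind used in \cite{SJM}.
\end{example}

\begin{corollary}\label{cor:false}
If $K\ge2$, $2\le T<N$ and $1/N<\mu<1$, then $D_K^*(\mu)$ lies strictly below the lower convex hull of \eqref{eq:naive}.
\end{corollary}
\begin{proof}
At $\mu$, the value of the hull lies strictly between $\sum_{j<K}(T/N)^j$ and $K$. A convex combination giving this value has positive weight on some $t>T$. For that $t$, apply Theorem~\ref{thm:threshold} with $t$ databases. This keeps the cost and frees some storage. Spending the freed storage on memory sharing with full replication strictly lowers the cost.
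\end{proof}

\begin{corollary}\label{cor:two}
Let $K=2$, and suppose that $T=N-1$ or $(N,T)=(4,2)$. Then $D_2^*(\mu)$ is the lower convex hull of the pairs $\left(\frac tN,\,1+\frac{T}{\min\{N,\,t+T-1\}}\right)$, $t\in[1:N]$.
\end{corollary}

Together with \cite{AKT}, Corollary~\ref{cor:two} covers every two-message system with $N\le4$. It is proved in Section~\ref{sec:two}.

\section{Proof of Theorem~\ref{thm:general}: General Lower Bounds}

Let $\cE_k$ be the set of bit positions of $W_k$. Write $\cE_\cJ=\bigcup_{k\in\cJ}\cE_k$ and $\cE=\cE_{[1:K]}$. For $\cB\subseteq\cN$ and $\cP\subseteq\cE$, define
\[
h_k(\cB;\cP)=H\big(A_\cB^{[k]}\ \big|\ F,\ \text{the message bits outside }\cP\big).
\]
All our lower bounds rest on the following properties of this function.

\begin{lemma}\label{lem:props}
We have $h_k(\emptyset;\cP)=h_k(\cB;\emptyset)=0$, and:
\begin{enumerate}
\item[(P1)] $h_k(\cB;\cP)$ is nondecreasing and submodular in $\cB$, and is at most $\sum_{n\in\cB}D_n$.
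\item[(P2)] For $\cB\subseteq\cB'$, the difference $h_k(\cB';\cP)-h_k(\cB;\cP)$ is nondecreasing in $\cP$. In particular, so is $h_k(\cB';\cP)$.
\item[(P3)] For fixed $\cX$, the increment $h_k(\cB;\cP\cup\cX)-h_k(\cB;\cP)$ is nonincreasing in $\cP\subseteq\cE\setminus\cX$.
\item[(P4)] If $\cX\subseteq\cE_k\setminus\cP$, then $h_k(\cN;\cP\cup\cX)\approx h_k(\cN;\cP)+|\cX|$.
\item[(P5)] If $\cC\subseteq\cB$ and no database of $\cB\setminus\cC$ stores a bit of $\cP$, then $h_k(\cB;\cP)=h_k(\cC;\cP)$. If $|\cC|\le T$, then $h_k(\cC;\cP)$ does not depend on $k$, and we write it as $h(\cC;\cP)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The answers are functions of $F$ and the messages, so $h_k(\cB;\emptyset)=0$. Property (P1) is standard. The difference in (P2) is a conditional entropy, and enlarging $\cP$ removes conditioning. The increment in (P3) is a conditional mutual information. By independence of the bits, it equals
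\[
|\cX|-H\big(\text{the bits in }\cX\ \big|\ A_\cB^{[k]},F,\ \text{the bits outside }\cP\cup\cX\big).
\]
This gives (P3), and with \eqref{eq:correct} it gives (P4). In (P5), the answers of $\cB\setminus\cC$ are functions of the conditioning variables. Finally, given $F$, the joint law of $A_\cC^{[k]}$ and the messages depends only on the value of $Q_\cC^{[k]}$, so \eqref{eq:private} applies.
\end{proof}

\noindent\textbf{Proof of \eqref{eq:low}.}
Fix a $T$-set $\cB$. Let $\cY_k$ be the set of bits of $W_k$ whose storage set is contained in $\cB$, and let $\cY_{\le k}=\cY_1\cup\cdots\cup\cY_k$. By (P5) and (P4),
\[
h(\cB;\cY_{\le k})=h_k(\cN;\cY_{\le k})\approx|\cY_k|+h_k(\cN;\cY_{\le k-1})=|\cY_k|+h(\cB;\cY_{\le k-1}).
\]
Hence $\sum_{n\in\cB}D_n\gtrsim\sum_k|\cY_k|$. Averaging over $\cB$ gives $\frac TND\gtrsim KL\sum_tx_t\binom Tt/\binom Nt$, which is \eqref{eq:low}.\qed

\medskip
For \eqref{eq:high}, we need to use privacy for sets of more than $T$ databases. The next lemma says that the answers of any set $\cB$ reveal little, on average over $k$, about those desired bits of which $\cB$ holds at most $T$ copies. Let $\cP_k=\cE\setminus\cE_k$.

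\begin{lemma}\label{lem:leak}
Let $\cB\subseteq\cN$. For each $k$, let $\cX_k\subseteq\cE_k$ be a set of bits, each stored in at most $T$ databases of $\cB$. Then
\[
\sum_{k=1}^K\big[h_k(\cB;\cP_k\cup\cX_k)-h_k(\cB;\cP_k)\big]\le N^{T-1}D.
\]
\end{lemma}
\begin{proof}
For $\cC\subseteq\cB$ with $|\cC|\le T$, let $\cX_{k,\cC}$ consist of the bits of $\cX_k$ whose storage set meets $\cB$ exactly in $\cC$. Put $\cX_{\le k,\cC}=\bigcup_{j\le k}\cX_{j,\cC}$. Add the sets $\cX_{k,\cC}$ to $\cP_k$ one at a time. Since $\cX_{\le k-1,\cC}\subseteq\cP_k$, property (P3) bounds the $k$th term of the sum by
\[
\sum_\cC\big[h_k(\cB;\cX_{\le k,\cC})-h_k(\cB;\cX_{\le k-1,\cC})\big]
=\sum_\cC\big[h(\cC;\cX_{\le k,\cC})-h(\cC;\cX_{\le k-1,\cC})\big],
\]
where the equality is (P5). The sum over $k$ telescopes, and is at most $\sum_\cC\sum_{n\in\cC}D_n$. Each $n$ lies in at most $N^{T-1}$ sets of size at most $T$.
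\end{proof}

Let $g_k(\cB)=h_k(\cB;\cP_k)$, the entropy of the interference in the answers of $\cB$. For $\cR\subseteq\cN$, let $\cX_k(\cR)$ be the set of bits of $W_k$ whose storage set $\cS$ satisfies $|\cS|>T$ and $|\cS\setminus\cR|\le T-1$. Averaging uniformly over $k$ and over the sets $\cR$ of size $r$, define
\[
u_r=\mathbb{E}\big[g_k(\cN)-g_k(\cN\setminus\cR)\big],\qquad y_r=\mathbb{E}\,|\cX_k(\cR)|.
\]

\begin{lemma}\label{lem:rec}
For $r\in[2:N]$,
\[
\frac{u_r}r-\frac{u_{r-1}}{r-1}\gtrsim\frac{y_r}{r(r-1)}-\frac{N^{T-1}D}{K(r-1)}.
\]
\end{lemma}
\begin{proof}
Fix $k$ and $\cR$ with $|\cR|=r$. Put $\cB=\cN\setminus\cR$ and $g^+_k(\cdot)=h_k(\cdot\,;\cP_k\cup\cX_k(\cR))$. Then
\begin{equation}\label{eq:step}
\sum_{n\in\cR}g_k^+(\cB\cup n)
\overset{(a)}{\ge}g_k^+(\cN)+(r-1)g_k^+(\cB)
\overset{(b)}{\gtrsim}|\cX_k(\cR)|+g_k(\cN)+(r-1)g_k(\cB),
\end{equation}
where $(a)$ is submodularity, and $(b)$ uses (P4) and (P2). Each bit of $\cX_k(\cR)$ has at most $T$ copies in $\cB\cup n$. By Lemma~\ref{lem:leak}, the average over $k$ of $g_k^+(\cB\cup n)-g_k(\cB\cup n)$ is at most $N^{T-1}D/K$. Subtract $rg_k(\cN)$ from both sides of \eqref{eq:step}, and average over $k$ and $\cR$. This gives
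\[
-ru_{r-1}+\frac{rN^{T-1}D}K\gtrsim y_r-(r-1)u_r.
\]
Rearranging and dividing by $r(r-1)$ proves the lemma.
\end{proof}

\noindent\textbf{Proof of \eqref{eq:high}.}
We have $u_1\ge0$. Also $u_N\lesssim D-L$, because $D\ge h_k(\cN;\cE)\approx L+g_k(\cN)$. Summing Lemma~\ref{lem:rec} over $r$ and multiplying by $N$, we get
\begin{equation}\label{eq:sum}
D-L+\frac{N^{T+1}D}K\gtrsim N\sum_{r=2}^N\frac{y_r}{r(r-1)}.
\end{equation}
To evaluate the right side, order the databases uniformly at random and let $\cR$ be the first $r$ of them. For a set $\cS$ of size $t>T$, let $J_t\ge2$ be the position of its $(t-T+1)$th element. Then $|\cS\setminus\cR|\le T-1$ if and only if $J_t\le r$. Hence $y_r=L\sum_{t>T}x_t\Pr[J_t\le r]$, and the right side of \eqref{eq:sum} equals
\[
L\sum_{t>T}x_t\left(\mathbb{E}\frac N{J_t-1}-1\right).
\]
Finally,
\[
\mathbb{E}\frac N{J_t-1}
=\sum_{p=2}^N\frac N{p-1}\cdot\frac{\binom{p-1}{t-T}\binom{N-p}{T-1}}{\binom Nt}
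=\frac N{t-T}\sum_{p=2}^N\frac{\binom{p-2}{t-T-1}\binom{N-p}{T-1}}{\binom Nt}
=\frac N{t-T}\cdot\frac{\binom{N-1}{t-1}}{\binom Nt}=\frac t{t-T}.
\]
This proves \eqref{eq:high}, and with it Theorem~\ref{thm:general}.\qed

\section{Proof of Theorems~\ref{thm:tradeoff} and \ref{thm:threshold}: Lower Bounds for General $(N,K,T,\mu)$}

\subsection{Lower Bounds in Theorem~\ref{thm:tradeoff}}
Since $\sigma$ is convex and nonincreasing, \eqref{eq:profile} gives $\sum_tc_tx_t\ge\sigma(\tau)$. So \eqref{eq:low} proves the lower bound in (a).

For (b), extend $\Delta$ to $[1,T+1]$ as a line of slope $-T/2$. This is its slope on $[T+1,T+2]$ when $N\ge T+2$, so the extension is convex and nonincreasing. It satisfies $\Delta(t)-1\le T+T^2/2\le N^2$. Let $\xi=\sum_{t\le T}x_t$. For $t\le T$ we have $c_t\ge c_T\ge N^{-(T-1)}$, so \eqref{eq:low} gives $\xi L\lesssim N^{T-1}D/K$. The right side of \eqref{eq:high} is therefore
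\[
L+L\sum_{t>T}x_t\big(\Delta(t)-1\big)\ge L\sum_{t=1}^Nx_t\Delta(t)-N^2\xi L\gtrsim L\Delta(\tau)-\frac{N^{T+1}D}K.
\]
Thus $(1+2N^{T+1}/K)D\gtrsim L\Delta(\tau)$, as required.

\subsection{Necessity in Theorem~\ref{thm:threshold}}
Put $\rho=T/N$ and $v_j=\frac LN\sum_{i=0}^{j-1}\rho^i$. Then $v_0=0$ and
\begin{equation}\label{eq:v}
Nv_{j+1}=L+Tv_j.
\end{equation}
We first recall the converse of \cite{SJT} and record what equality in it implies.

\begin{lemma}\label{lem:tight}
Every scheme has $D\gtrsim Nv_K$. Suppose that $D\approx Nv_K$, and let $\cJ\subset[1:K]$ have size $j\le K-1$. Then:
\begin{enumerate}
\item[(i)] $h(\cB;\cE_\cJ)\approx h_k(\cN;\cE_\cJ)$ for every $T$-set $\cB$ and every $k\notin\cJ$;
\item[(ii)] $h(n;\cE_\cJ)\approx v_j$ for every $n\in\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are trivial for $j=0$. For $j\ge1$, take $k\notin\cJ$ and $k'\in\cJ$. Put $f(\cdot)=h_{k'}(\cdot\,;\cE_\cJ)$, and let $a_b$ be the average of $f$ over the sets of size $b$. By submodularity, $a_b$ is concave in $b$. Since $a_0=0$, we have $a_T\ge\rho a_N$. By (P4), (P1) and (P5),
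\begin{equation}\label{eq:chain}
h_k(\cN;\cE_{\cJ\cup k})\approx L+h_k(\cN;\cE_\cJ)\ge L+a_T\ge L+\rho\,h_{k'}(\cN;\cE_\cJ).
\end{equation}
Start from $h_k(\cN;\cE_k)\approx L=Nv_1$. Induction with \eqref{eq:v} gives $h_k(\cN;\cE_{\cJ'})\gtrsim Nv_{|\cJ'|}$ whenever $k\in\cJ'\subseteq[1:K]$. In particular, $D\gtrsim Nv_K$.

If $D\approx Nv_K$, downward induction on $j$ shows that every inequality in \eqref{eq:chain} is tight up to $o(L)$. Hence
\[
h_k(\cN;\cE_\cJ)\approx a_T\approx Tv_j,\qquad a_N\approx Nv_j.
\]
Each term $h(\cB;\cE_\cJ)$ in the average $a_T$ is at most $h_k(\cN;\cE_\cJ)$, so (i) follows.

Concavity gives $(N-1)a_T\ge(N-T)a_1+(T-1)a_N$, and so $a_1\lesssim v_j$. Thus $\sum_nf(n)\lesssim f(\cN)$. By subadditivity, this forces $f(\cB)\approx\sum_{n\in\cB}f(n)$ for every $\cB$. Therefore $\sum_{n\in\cB}f(n)\approx Tv_j$ for every $T$-set $\cB$. As $T<N$, we can compare $T$-sets that differ in one element, and (ii) follows.
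\end{proof}

\begin{lemma}\label{lem:missing}
Suppose that $D\approx Nv_K$. Let $\cX$ be the set of bits of $W_i$ that DB$_m$ does not store. Then $|\cX|\lesssim(T-1)\rho^{K-2}L/N$.
\end{lemma}
\begin{proof}
Fix a set $\cC\subseteq\cN\setminus m$ of size $T-1$. For $\cJ\subseteq[1:K]\setminus i$ of size $j\le K-2$, put
\[
\cY_\cJ=\cE_\cJ\cup\cX,\qquad\beta_\cJ=h(\cC\cup m;\cY_\cJ).
\]
There is an index $k\notin\cJ\cup i$. For every $T$-set $\cB$, property (P2) and Lemma~\ref{lem:tight}(i) give
\[
0\le h_k(\cN;\cY_\cJ)-h(\cB;\cY_\cJ)\le h_k(\cN;\cE_{\cJ\cup i})-h(\cB;\cE_{\cJ\cup i})\approx0.
\]
So $h(\cB;\cY_\cJ)\approx\beta_\cJ$ for all $T$-sets $\cB$. For every $n\notin\cC$, it follows that
\[
h(\cC\cup n;\cY_\cJ)-h(\cC;\cY_\cJ)\approx h(\cC\cup m;\cY_\cJ)-h(\cC;\cY_\cJ)\le h(m;\cY_\cJ)=h(m;\cE_\cJ)\approx v_j.
\]
Here the equality holds because the answer of DB$_m$ does not depend on the bits in $\cX$. All these terms involve at most $T$ databases, so they are the same for every desired index $k'$. Submodularity now gives
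\begin{equation}\label{eq:cap}
h_{k'}(\cN;\cY_\cJ)\lesssim\beta_\cJ+(N-T)v_j\qquad\text{for every }k'\in[1:K].
\end{equation}

We show by induction on $j$ that $\beta_\cJ\gtrsim Tv_j+|\cX|$. For $j=0$, use \eqref{eq:cap} with $k'=i$, together with $h_i(\cN;\cX)\approx|\cX|$. For $j\ge1$, take $k'\in\cJ$. By (P4), the induction hypothesis and \eqref{eq:v},
\[
h_{k'}(\cN;\cY_\cJ)\approx L+h_{k'}(\cN;\cY_{\cJ\setminus k'})\ge L+\beta_{\cJ\setminus k'}\gtrsim Nv_j+|\cX|.
\]
Combining this with \eqref{eq:cap} completes the induction.

Now take $j=K-2$. By subadditivity, (P2) and Lemma~\ref{lem:tight}(ii),
\[
Tv_{K-2}+|\cX|\lesssim\beta_\cJ\le h(m;\cE_\cJ)+\sum_{n\in\cC}h(n;\cE_{\cJ\cup i})\approx v_{K-2}+(T-1)v_{K-1}.
\]
The lemma follows because $v_{K-1}-v_{K-2}=\rho^{K-2}L/N$.
\end{proof}

If $D_K^*(\mu)=\sum_{j<K}\rho^j$, then some sequence of schemes has $D\approx Nv_K$. Summing Lemma~\ref{lem:missing} over $i$ gives $\mu\ge1-(T-1)\rho^{K-2}/N$. This is the necessity part of Theorem~\ref{thm:threshold}.

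\subsection{Proof of Corollary~\ref{cor:two}}\label{sec:two}
In both cases $N-T\le T$. Let $\cB$ be a $T$-set, and let $\cY$ be the set of bits of $W_2$ that no database of $\cB$ stores. By (P2), (P5) and (P4),
\[
h_1(\cN;\cE_2)-h(\cB;\cE_2)\ge h_1(\cN;\cY)-h(\cB;\cY)=h(\cN\setminus\cB;\cY)=h_2(\cN;\cY)\approx|\cY|.
\]
As in \eqref{eq:chain}, $D\gtrsim L+h_1(\cN;\cE_2)$, and the average of $h(\cB;\cE_2)$ over $\cB$ is $\gtrsim TL/N$. Averaging over $\cB$ and over the two orders of the messages gives
\[
D\gtrsim L\sum_{t=1}^Nx_t\left(1+\frac TN+\frac{\binom{N-t}T}{\binom NT}\right).
\]
The coefficient of $x_t$ is convex and nonincreasing in $t$. In the two stated cases it equals $1+T/\min\{N,t+T-1\}$, so \eqref{eq:profile} gives the lower bound.

The pair with $t=1$ is attained by downloading everything. The other pairs are attained by Theorem~\ref{thm:threshold} on $\min\{N,t+T-1\}$ databases, and Claim~\ref{claim:share} gives their convex hull.\qed

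\section{Proof of Theorems~\ref{thm:tradeoff} and \ref{thm:threshold}: Achievability for General $(N,K,T,\mu)$}

We construct linear schemes over $\F_q$, where $q$ is a power of two. Each message has $\ell$ symbols. We index the $K\ell$ symbols by $b$, and symbol $w_b$ has storage set $\cS_b$. The query to DB$_n$ consists of a column $a_{n,b}\in\F_q^d$ for each symbol that it stores, and the answer is
\[
A_n=\sum_{b:\,n\in\cS_b}a_{n,b}w_b\in\F_q^d.
\]
The placement, $\ell$ and $d$ are fixed while $q\to\infty$. ``With high probability'' (w.h.p.) refers to this limit. We use the Schwartz--Zippel bound: a nonzero polynomial of bounded degree is w.h.p.\ nonzero at a uniform point. In particular, a uniform matrix has full rank w.h.p.

\subsection{Two Lemmas on Privacy}

The first lemma turns approximate privacy and correctness into exact ones. Its correction step is in the spirit of the passage from almost $k$-wise independence to exact $k$-wise independence in \cite{AGM}.

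\begin{lemma}\label{lem:exact}
Fix a placement on $N$ databases with total storage $\tau$. For each $k$, let $P_k$ be a law on query tuples with rational probabilities. Suppose that, as $q\to\infty$:
\begin{enumerate}
\item[(i)] under $P_k$, w.h.p.\ $W_k$ is a linear function of the answers;
\item[(ii)] for every $T$-set $\cB$, the total variation distance between the $\cB$-marginals of $P_k$ and $P_1$ tends to $0$.
\end{enumerate}
Then $(\tau,Nd/\ell)$ is attainable, with perfect $T$-privacy and zero error.
\end{lemma}
\begin{proof}
Let $\epsilon$ bound the failure probabilities in (i) and the $\ell_1$ distances in (ii). For $\cC\subseteq\cN$, let $\pi_\cC$ be the map that replaces the queries outside $\cC$ by zero. It acts linearly on signed measures, and $\pi_\cB\pi_\cC=\pi_{\cB\cap\cC}$. Define
\[
\Pi=\sum_{|\cC|\le T}\ \sum_{\cC'\subseteq\cC}(-1)^{|\cC\setminus\cC'|}\pi_{\cC'}.
\]
For $|\cB|\le T$ we have $\pi_\cB\Pi=\pi_\cB$. Indeed, $\pi_\cB$ annihilates the inner sum unless $\cC\subseteq\cB$, and the remaining terms add up to $\pi_\cB$ by inclusion--exclusion.

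Put $\Gamma_k=\Pi(P_k-P_1)$, so that $\|\Gamma_k\|_1\le3^N\epsilon$, and let
\[
P'_k=P_k-\Gamma_k+\sum_{j=1}^K|\Gamma_j|.
\]
Then $P_k'\ge P_k$ pointwise. For $|\cB|\le T$, the measure $\pi_\cB P'_k=\pi_\cB\big(P_1+\sum_j|\Gamma_j|\big)$ does not depend on $k$. The total mass of $P'_k$ is $1+\eta$, where $\eta=\sum_j\|\Gamma_j\|_1\le K3^N\epsilon$.

Let $M$ be a common denominator of all the values of these measures. Then $MP'_k$ is a multiset of $M(1+\eta)$ query tuples. At least $M'=\lceil M(1-\epsilon)\rceil$ of them allow decoding of $W_k$. Its restriction to any $T$-set is a multiset that does not depend on $k$.

Now let each message consist of $M'$ blocks of $\ell$ symbols from a large extension field of $\F_q$. Store every block uncoded, according to the given placement. When queried, a database applies a public $[M(1+\eta),M']$ MDS code across the blocks, separately for each symbol position that it stores. The user assigns the tuples of $MP'_k$ to the coded blocks in uniformly random order.

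Any $T$ databases see a uniformly random ordering of a multiset that does not depend on $k$, so privacy is perfect. The user always recovers at least $M'$ coded blocks of $W_k$, and hence $W_k$. The cost is at most $\frac{1+\eta}{1-\epsilon}\cdot\frac{Nd}\ell$, which tends to $Nd/\ell$.
\end{proof}

The second lemma tells when vectors that obey secret linear constraints look uniform.

\begin{lemma}\label{lem:hide}
Let $\mathcal H$, $Y_b$ and $U_b$ be finite $\F_q$-vector spaces, and let $\lambda_b:\mathcal H\times Y_b\to U_b$ be bilinear maps. Call $y=(y_b)_b$ \emph{regular} if the map $H\mapsto(\lambda_b(H,y_b))_b$ from $\mathcal H$ to $\prod_bU_b$ is onto.

Let a random variable $G$ determine a uniformly distributed $H\in\mathcal H$ and an event $\Good$. Suppose that, given any value of $G$ in $\Good$, the maps $\lambda_b(H,\cdot)$ are onto and the vectors $y_b$ are independent and uniform on their kernels. If $\Pr[\Good\text{ holds and $y$ is regular}]\ge1-\epsilon$, then $y$ is within total variation distance $\epsilon$ of the uniform law on $\prod_bY_b$.
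\end{lemma}
\begin{proof}
For a fixed regular $y^0$,
\[
\Pr[\Good,\ y=y^0]\le\Pr\big[\lambda_b(H,y^0_b)=0\text{ for all }b\big]\prod_b\frac{|U_b|}{|Y_b|}=\prod_b\frac1{|Y_b|}.
\]
So the law of $y$ and the uniform law dominate a common measure of mass at least $1-\epsilon$.
\end{proof}

\subsection{Scheme for Theorem~\ref{thm:threshold}}

\noindent$\bullet$ \textbf{Fixed query structure.}
Index the answer coordinates by $\Omega=[1:N]^K\setminus[1:T]^K$. Let $\Omega_i=\{\omega\in\Omega:\omega_i>T\}$, and let $V_i\subseteq\F_q^\Omega$ be the space of vectors supported on $\Omega_i$. All columns for $W_i$ will lie in $V_i$. Up to scaling, this is the pattern of message sums in \cite{SJT}. Set
\[
d=N^K-T^K,\qquad\ell=N|\Omega_i|=(N-T)N^K,\qquad s=N(N-T)T^{K-2}\le|\Omega_i|.
\]
Then $Nd/\ell=\sum_{j<K}(T/N)^j$.

\medskip\noindent$\bullet$ \textbf{Storage placement.}
From each message, take $N$ disjoint groups of $s$ symbols. Store group $g$ on the databases $g,g+1,\ldots,g+N-T$, with indices modulo $N$. Store the other $\ell-Ns$ symbols everywhere. The total storage is
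\[
N-\frac{(T-1)Ns}\ell=N-(T-1)\left(\frac TN\right)^{K-2}.
\]

\noindent$\bullet$ \textbf{Queries for $W_k$.}
For the symbols $b$ of $W_k$, the columns $a_{n,b}$ are uniform in $V_k$, independently of each other and of everything else.

For the other messages, let $V=\sum_{i\ne k}V_i$. Define the \emph{class} of a coordinate as $\kappa(\omega)=\{i\ne k:\omega_i>T\}$. The coordinates of $V$ are those with nonempty class. Let $\mathfrak A$ be the space of linear maps $V^T\to V$ that send $V_i^T$ into $V_i$ for all $i\ne k$, where $V^T$ is the $T$-fold product. In matrix terms, an input coordinate of class $\kappa'$ may affect an output coordinate of class $\kappa$ only if $\kappa'\subseteq\kappa$, and these entries are arbitrary.

The user draws $G_1,\ldots,G_N$ independently and uniformly from $\mathfrak A$. For each symbol $b$ of $W_i$, $i\ne k$, it then draws independently
\[
z_b\ \text{uniform in}\ \{z\in V_i^T:\ G_mz=0\text{ for all }m\notin\cS_b\},
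\]
and sets $a_{n,b}=G_nz_b$.

\begin{lemma}
The scheme satisfies condition (i) of Lemma~\ref{lem:exact}.
\end{lemma}
\begin{proof}
The interference in $A_n$ is $G_nz$, where $z=\sum_bz_bw_b$ and the sum is over all undesired symbols. The symbols that DB$_n$ does not store contribute zero, by the choice of $z_b$.

The coordinates with $\omega_k\le T$ contain only interference, and they form a fraction $T/N$ of each nonempty class. Consider the map from $z\in V^T$ to these coordinates of all $N$ answers. With the classes ordered by size, it is block triangular, and its diagonal blocks are uniform square matrices. So w.h.p.\ the user can find $z$ and cancel the interference.

What remains is an $\ell\times\ell$ matrix applied to $W_k$. Its entry in row $(n,\omega)$, $\omega\in\Omega_k$, and column $b$ is uniform if $n\in\cS_b$, and zero otherwise. This pattern has a perfect matching: match group $g$ to $s$ rows of DB$_g$, and the fully replicated symbols to the other rows. Hence the determinant is a nonzero polynomial, and the matrix is invertible w.h.p.
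\end{proof}

\begin{lemma}
The scheme satisfies condition (ii) of Lemma~\ref{lem:exact}.
\end{lemma}
\begin{proof}
Fix a $T$-set $\cB$. We show that its columns are, up to vanishing total variation distance, independent and uniform in the corresponding spaces $V_i$. That law does not depend on $k$. The desired columns have this law exactly, so we consider the undesired ones.

\emph{Step 1: the secret constraints.}
Identify $V^\cB$ with $V^T$. The map $G_\cB:V^T\to V^\cB$ is block triangular with uniform square diagonal blocks. So the event $\Good$, that $G_{\cB'}$ is invertible for every $T$-set $\cB'$, holds w.h.p. An invertible $G_{\cB'}$ maps each $V_i^T$ onto $V_i^{\cB'}$. Thus on $\Good$, any $T$ of the values $G_nz$, for $z\in V_i^T$, can be prescribed arbitrarily in $V_i$.

The columns that $\cB$ receives for symbol $b$ of $W_i$ form the vector $y_b=G_\cB z_b$. It lies in $Y_b=V_i^{\cB\cap\cS_b}$, which we embed in $V_i^\cB$ by padding with zeros. For $m\notin\cB$, put $H_m=G_mG_\cB^{-1}$, or $H_m=G_m$ if $G_\cB$ is singular. Right multiplication by $G_\cB^{-1}$ permutes $\mathfrak A$, so $H=(H_m)_{m\notin\cB}$ is uniform on $\mathfrak A^{N-T}$. Define
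\[
\lambda_b(H,y)=(H_my)_{m\notin\cB\cup\cS_b}\ \in\ U_b=V_i^{\cN\setminus(\cB\cup\cS_b)}.
\]
On $\Good$, the map $\lambda_b(H,\cdot)$ is onto, because $|\cN\setminus\cS_b|\le T-1$. Moreover, the $y_b$ are conditionally independent and uniform on the kernels. By Lemma~\ref{lem:hide}, it remains to show that $y$ is regular w.h.p.

\emph{Step 2: a sufficient condition for regularity.}
We need that, for each $m\notin\cB$, the values $H_my_b$ with $m\notin\cS_b$ can be prescribed arbitrarily by a choice of $H_m\in\mathfrak A$. For $i\ne k$, let $\Theta_i$ be the set of coordinates of class $\{i\}$. It has exactly $s$ elements.

Any linear map into $V_i$ that reads only the $\Theta_i$ coordinates of its $T$ inputs belongs to $\mathfrak A$. Such a map vanishes on $V_j^T$ for $j\notin\{i,k\}$. So the messages can be treated separately. It suffices to prove the following for each $m$ and $i$: w.h.p., the restrictions to $\Theta_i$ of the vectors $y_b$, for the symbols $b$ of $W_i$ with $m\notin\cS_b$, are linearly independent.

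\emph{Step 3: linear independence.}
Denote restriction to $\Theta_i$ by a bar. No nonempty class is strictly contained in $\{i\}$, so $\overline{G_nz}$ is a linear function of $\bar z$. On $\Good$, the map $\bar z_b\mapsto\bar y_b$ is invertible, being a diagonal block of $G_\cB$. It is therefore enough to show that the vectors $(\overline{G_nz_b})_{n\in\cN}$ are linearly independent.

The symbols in question form the groups $g=m+1,\ldots,m+T-1$. Their storage sets are the intervals starting at $g$ in the list $m+1,\ldots,m+N-1$. If $b$ is in a group later than $g$, then $g\notin\cS_b$, so $G_gz_b=0$. If $b$ is in group $g$, then $(\cN\setminus\cS_b)\cup g$ is a $T$-set, so on $\Good$ the vector $G_gz_b$ is uniform in $V_i$. Hence the matrix $(\overline{G_gz_b})_{g,b}$ is block triangular with uniform $s\times s$ diagonal blocks. It is invertible w.h.p.
\end{proof}

Lemma~\ref{lem:exact} and Claim~\ref{claim:share} now give $D_K^*(\mu)\le\sum_{j<K}(T/N)^j$ at and above the threshold. The reverse inequality is in Lemma~\ref{lem:tight}. This completes the proof of Theorem~\ref{thm:threshold}.

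On $t>T$ databases, the same scheme has total storage at most $t$ and cost less than $t/(t-T)$. With Claim~\ref{claim:share}, this gives the upper bound in Theorem~\ref{thm:tradeoff}(b), which also follows from \cite{SJT}.

\subsection{Schemes for Theorem~\ref{thm:tradeoff}(a) and (c)}

The two remaining schemes use the same query rule. For each database in use, the user draws an independent uniform $\ell\times d$ matrix $\phi_n$. For a set $\cS$, let $\phi_\cS$ be the map $(a_n)_{n\in\cS}\mapsto\sum_{n\in\cS}\phi_na_n$. Given $\phi$, the tuples $a_b=(a_{n,b})_{n\in\cS_b}$ are independent. For a desired symbol, $a_b$ is uniform in $(\F_q^d)^{\cS_b}$. For an undesired symbol, $a_b$ is uniform in $\ker\phi_{\cS_b}$.

The user computes $\sum_n\phi_nA_n$, in which all undesired symbols cancel. If every $\phi_{\cS_b}$ is onto, the result is a uniform $\ell\times\ell$ matrix applied to $W_k$. In both schemes these maps are onto w.h.p., so condition (i) of Lemma~\ref{lem:exact} holds.

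For condition (ii), fix a $T$-set $\cB$, and let $y_b$ be the part of $a_b$ that $\cB$ receives. We show that these vectors are jointly close to uniform. If $b$ is desired, or if $\phi_{\cS_b\setminus\cB}$ is onto, then $y_b$ is uniform given $\phi$. For such symbols we take $U_b=0$ in Lemma~\ref{lem:hide}.

\medskip\noindent$\bullet$ \textbf{Low storage: proof of the upper bound in (a).}
Let $t\in[1:T]$. Each message has one symbol for each pair $(\cS,n)$ with $|\cS|=t$ and $n\in\cS$. This symbol is stored on $\cS$, and we call $n$ its \emph{label}. The total storage is $t$. Set
\[
\ell=t\binom Nt=N\binom{N-1}{t-1},\qquad d=\ell+(K-1)\binom{T-1}{t-1},
\]
so that $Nd/\ell=N+(K-1)c_t$. Let $\Good$ be the event that every $\phi_n$ is onto, which holds w.h.p.

On $\Good$, only the undesired symbols with $\cS_b\subseteq\cB$ are constrained. For them, use Lemma~\ref{lem:hide} with $H=\phi_\cB$ and $\lambda_b(H,y)=Hy\in\F_q^\ell$. Regularity means that their vectors $y_b$, padded with zeros to lie in $(\F_q^d)^\cB$, are linearly independent.

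Each $n\in\cB$ is the label of exactly $(K-1)\binom{T-1}{t-1}=\dim\ker\phi_n$ of these symbols. Assign to them a basis of $\ker\phi_n$ in position $n$, and zeros in the other positions. This choice satisfies the constraints and is linearly independent. So some maximal minor is a nonzero polynomial on $\prod_b\ker\phi_{\cS_b}$, and the random choice is linearly independent w.h.p.

By Lemmas~\ref{lem:hide} and \ref{lem:exact}, the pair $(t,N+(K-1)c_t)$ is attainable for $t\le T$. It is also attainable for $t=T+1$ by part (b), since $\Delta(T+1)=T+1\le N$. Claim~\ref{claim:share} gives the upper bound in (a).

\medskip\noindent$\bullet$ \textbf{The gain of order $1/K$: proof of (c).}
Let $T\ge2$, and use only the databases $1,\ldots,t$, where $t>T$. Set $d=K$ and $\ell=(t-T)K$. Store every symbol on all $t$ databases, except that DB$_1$ omits the first symbol of each message. The total storage is $t-1/\ell\le t-\frac1{NK}$, and the cost is $td/\ell=t/(t-T)$. Let $\Good$ be the event that $\phi_\cS$ is invertible for every $\cS\subseteq[1:t]$ of size $t-T$, which holds w.h.p.

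Let $\cB\subseteq[1:t]$ be a $T$-set. If $1\in\cB$, then on $\Good$ no symbol is constrained. If $1\notin\cB$, only the first symbols of the $K-1$ undesired messages are. In that case put $\cC=[2:t]\setminus\cB$, so that $|\cC|d=\ell-d$. As a function of $\phi_\cC$, choose a surjection $\psi:\F_q^\ell\to\F_q^d$ with $\psi\phi_\cC=0$. Then $H=\psi\phi_\cB$ is a uniform $d\times Td$ matrix.

On $\Good$, the map $H$ is onto and $\ker\psi$ equals the image of $\phi_\cC$. So each constrained $y_b$ is uniform in $\ker H$. This kernel has dimension $(T-1)d\ge K-1$, and hence these $K-1$ vectors are linearly independent w.h.p. Lemma~\ref{lem:hide} applies with $\lambda_b(H,y)=Hy\in\F_q^d$.

Lemma~\ref{lem:exact}, used on $t$ databases, shows that $\big(t-\frac1{NK},\frac t{t-T}\big)$ is attainable for all $t\in[T+1:N]$. By Claim~\ref{claim:share}, $D_K^*(\mu)\le\Delta\big(\tau+\frac1{NK}\big)$. The slope of $\Delta$ on $[t,t+1]$ is $-\frac T{(t-T)(t+1-T)}\le-\frac1{N^2}$, which gives (c). This completes the proof of Theorem~\ref{thm:tradeoff}.

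\section{Conclusions}

We studied the storage--download trade-off of \cite{AKT} when any $T$ databases may collude. For many messages, we determined the trade-off at every storage value, with an additive error of at most $N$ for $\mu N<T+1$ and of order $1/K$ otherwise. For every number of messages, we found the least storage that retains the capacity of replicated databases. As a consequence, retrieving the replicated pieces separately, which is optimal without collusion, is strictly suboptimal with collusion at every intermediate storage value.

We have not determined $D_K^*(\mu)$ exactly for finite $K$ and $T\ge2$ when $\mu$ lies strictly between $1/N$ and the threshold of Theorem~\ref{thm:threshold}, apart from the cases in Corollary~\ref{cor:two}. For two messages, the hull in that corollary is achievable for all $N$ and $T$, and we do not know whether it is always optimal. The coefficient of $1/K$ in Theorem~\ref{thm:tradeoff} is also open.

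\end{document}
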